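\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{On singular twisted sums of $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Cabello's problem on the existence of singular quasi-linear maps on $L_p$. We prove: i) for $0<p<1$, every operator from an $r$-Banach space, $r>p$, into $L_p$ lifts to every twisted sum of $L_p$ with itself, so no such sum is singular; ii) in that range, a subspace of $L_p$ lifts to all these sums exactly when it does not contain $\ell_p$; iii) there is a twisted sum of $L_1$ with itself whose quotient map is strictly singular. Altogether, singular quasi-linear maps $L_p\to L_p$ exist if and only if $p\geq 1$.
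\end{abstract}

\maketitle

\section{Introduction}

Terminology is recalled in Section 2; throughout, $L_p=L_p[0,1]$. The Kalton-Peck map \cite{kp} is singular on $\ell_p$ for every $0<p<\infty$ \cite{ccs}. On $L_p$ it is disjointly singular (see \cite{cfg,ccfm}) but not singular \cite{sua}, and Cabello \cite{cab} showed that every centralizer on $L_p$ is bounded on some copy of $\ell_2$. Singular quasi-linear maps $L_p\to L_p$ nevertheless exist for $2\le p<\infty$ \cite[Theorem 2(c)]{ccs}. Whether they exist for $0<p<2$ was asked in \cite{cab} and again by Castillo, Cuellar, Ferenczi and Moreno \cite[Section 4.1]{ccfm}. The answer changes at $p=1$.

\begin{theorem}\label{main}
Let $0<p<\infty$. There is an exact sequence
\begin{equation}\label{seq}\begin{CD}0@>>>L_p@>>>Z@>>>L_p@>>>0\end{CD}\end{equation}
with strictly singular quotient map if and only if $p\ge1$.
\end{theorem}

Our main concern is the range $0<p\le1$. The negative half of Theorem \ref{main} comes from a general lifting property.

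\begin{theorem}\label{lift}
Let $0<p<r\le1$. For every exact sequence \eqref{seq}, every operator from an $r$-Banach space into the quotient $L_p$ lifts to $Z$.
\end{theorem}

\begin{corollary}\label{sub}
Let $0<p<1$. For a closed subspace $E$ of $L_p$ the following are equivalent:
\begin{itemize}
\item[(i)] Every quasi-linear map $L_p\to L_p$ is trivial on $E$.
\item[(ii)] The Kalton-Peck map is trivial on $E$.
\item[(iii)] $E$ contains no copy of $\ell_p$.
\end{itemize}
\end{corollary}

The closest earlier results are Kalton's theorem that a quasi-linear map from $L_p$ into an $r$-Banach space, $p<r\le 1$, is trivial \cite{k78}, and Cabello's theorem that centralizers from $L_q$ to $L_p$ are trivial for $q\ne p$ \cite{cabhom}. In Theorem \ref{lift} the target has no extra convexity and the map has no module structure. Sections 3 and 4 contain its proof, in which linear approximations are built by Fourier analysis on the discrete cube and then made compatible by taking medians.

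At $p=1$ the situation is the opposite one. A singular twisted sum of $L_1$ cannot be locally convex, since copies of $\ell_1$ would lift. Yet it has to be nontrivial on every reflexive subspace, where centralizers fail. We obtain it in Section 6 from a centralizer on $L_1(\ell_2)$, built in Section 5 from Tsirelson's space, and from an almost additive truncation $L_1\to L\log L$. The construction of Section 5 works equally for $1<p\le2$, and we include those values so that Theorem \ref{main} is complete.

\section{Background}

\subsection{Exact sequences and quasi-linear maps}
A homogeneous map $\Omega:X\to Y$ between quasi-Banach spaces is \emph{quasi-linear} if
$$\|\Omega(x+y)-\Omega x-\Omega y\|\le Q(\|x\|+\|y\|)$$
for some constant $Q$, the least of which is denoted $Q(\Omega)$. The space $Y\oplus_\Omega X$ is $Y\times X$ with the quasi-norm $\|y-\Omega x\|+\|x\|$. It is complete, and every exact sequence $0\to Y\to Z\to X\to0$ is equivalent to one with $Z=Y\oplus_\Omega X$ \cite{kp}.

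The map $\Omega$ is \emph{trivial} on a subspace $E$ when
$$d_E(\Omega)=\inf_L\ \sup\{\|\Omega x-Lx\|:x\in E,\ \|x\|\le1\}$$
is finite, the infimum being over linear maps $L:E\to Y$. An operator $T$ into $X$ lifts to $Y\oplus_\Omega X$ exactly when $\Omega T$ is trivial. We call $\Omega$ \emph{singular} if it is trivial on no infinite dimensional closed subspace; this means that the quotient map is strictly singular \cite{cm}.

All results hold for real and complex scalars. In $d_E$ we allow real-linear maps $L$. This does not affect triviality, since $L$ can be replaced by $\frac12(Lx-iL(ix))$. As complex $L_p$ is real-isomorphic to real $L_p$, it is enough to prove Theorem \ref{lift} for real scalars.

We write $[f]=\|f\|_p^{\min(p,1)}$, which is subadditive on $L_p$. Let $\Omega:L_p\to L_p$ have $Q(\Omega)\le1$, and put $\Delta(f_1,\dots,f_n)=\Omega(\sum f_j)-\sum\Omega f_j$. Grouping the terms along a binary tree, or removing them one at a time, gives respectively
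\begin{align}
[\Delta(f_1,\dots,f_n)]&\le k\sum[f_j]\qquad(n\le2^k),\label{tree}\\
[\Delta(f_1,\dots,f_n)]&\le \sum j[f_j].\label{chain}
\end{align}
Lebesgue measure is denoted by $\mu$, the span of the indicators of the dyadic intervals of length $2^{-n}$ by $\D_n$, and $\D=\bigcup\D_n$.

\subsection{Subspaces of $L_p$}
We need the Nikishin-Maurey factorization theorem \cite{mau}: \emph{if $0<p<q<r\le1$ and $T$ is an operator from an $r$-Banach space into $L_p$, there are $u>0$ with $\|u\|_p=1$ and a constant $C$ such that $\int|Tx/u|^qu^p\le C\|x\|^q$ for all $x$.} The next lemma is classical too.

\begin{lemma}\label{dich}
Let $0<p\le1$ and let $E$ be a closed subspace of $L_p$ containing no normalized sequence that tends to $0$ in measure.
\begin{itemize}
\item[(a)] If $p<1$, then $E$ is isomorphic to an $r$-Banach space for some $r>p$.
\item[(b)] If $p=1$, there are $q>1$, $u>0$ with $\|u\|_1=1$, and $C_E$ such that $\int|f/u|^qu\le C_E\|f\|_1^q$ for $f\in E$.
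\end{itemize}
\end{lemma}
\begin{proof}
In (b), $E$ is reflexive by \cite{kape}, and the conclusion is Rosenthal's theorem \cite{ros}.

For (a), the sequence $a(n)=\sup\{[f_1+\dots+f_n]:f_j\in B_E\}\le n$ is submultiplicative. Suppose $a(n)=n$ for all $n$, and choose $f_j\in B_E$ with $[\sum_{j\le n} f_j]>n-\eps$. Then $[f_j]>1-\eps$ and $[f_i+f_j]>2-\eps$ for $i\neq j$. From $a^p+b^p-(a+b)^p\ge(2-2^p)\min(a,b)^p$ we get $[\min(|f_i|,|f_j|)]\le\eps/(2-2^p)$. One of the disjoint sets $\{|f_j|>\max_{i\ne j}|f_i|\}$ has measure at most $1/n$, and outside it $|f_j|^p$ has integral at most $n\eps/(2-2^p)$. Taking $\eps=n^{-2}$ contradicts the hypothesis.

Hence $a(n)\le Cn^{p/r_0}$ for some $r_0>p$. Grouping terms whose norms agree within a factor $2$ gives $\|\sum f_j\|\le C_r(\sum\|f_j\|^r)^{1/r}$ for $p<r<r_0$.
\end{proof}

\subsection{The Kalton-Peck map}
Subtract from $f\mapsto f\log(|f|/\|f\|_p)$ a linear map $L_p\to L_0$ that agrees with it on a Hamel basis. The result is a quasi-linear map $\mathscr K:L_p\to L_p$, the Kalton-Peck map. Its disjoint singularity is stable under perturbation:

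\begin{lemma}\label{KP}
Let $0<p\le1$. If a closed subspace $E\subset L_p$ contains a normalized sequence tending to $0$ in measure, then $E$ contains $\ell_p$ and $\mathscr K$ is not trivial on $E$.
\end{lemma}
\begin{proof}
A subsequence has the form $f_j=h_j+g_j$, with $h_j$ disjoint and normalized and $[g_j]\le4^{-j}$. It spans $\ell_p$. Form $\Delta$ with $\mathscr K$ and the first $n$ terms. Then $[\Delta(h)]=n(p^{-1}\log n)^p$, while $[\Delta(g)]\le C$ by \eqref{chain} and $[\Delta(f)-\Delta(h)-\Delta(g)]\le Cn$ by quasi-linearity. So $[\Delta(f)]/n\to\infty$, whereas triviality on $E$ would give $[\Delta(f)]\le Cn$.
\end{proof}

\section{Local approximation when $p<1$}

In this section and the next, scalars are real, $0<p<q<1$, and $\Omega:L_p\to L_p$ satisfies $Q(\Omega)\le1$. Constants $C$ depend only on $p$ and $q$.

\begin{proposition}\label{local}
For every $N$ there is a linear map $L_N:\D_N\to L_p$ such that $\|\Omega f-L_Nf\|_p\le C\|f\|_q$ for all $f\in\D_N$.
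\end{proposition}

We prepare the proof with four lemmas.

\subsection{Almost additive functions on the cube}
Let $x,y$ be independent uniform points of $\{\pm1\}^n$. Obtain $z,z'$ by exchanging the coordinates of $x$ and $y$ on a uniformly random subset, so that $x+y=z+z'$. For $F:\{\pm1\}^n\to\R$ put
$$D_F=F(x)+F(y)-F(z)-F(z').$$
This is the ``diamond test'' of Dinur and Golubev \cite{dg}, analysed for the Hamming distance in \cite{wyz}. We need a version for $L_p$.

\begin{lemma}\label{cube}
For every odd $F$ there is a linear form $\ell$ with $\E|F-\ell|^p\le C\,\E|D_F|^p$.
\end{lemma}
\begin{proof}
Subtracting a best linear approximation and normalizing, we may assume that $\E|F|^p=1\le\E|F-\ell|^p$ for all linear $\ell$. We must bound $\delta=\E|D_F|^p$ from below.

Let $\phi(t)=\PP(|F|>t)\le t^{-p}$. The points $z$ and $z'$ are $\frac12$-correlated with $x$. By Bonami's hypercontractive inequality \cite{bon}, $\PP(x\in A,z\in A)\le\PP(x\in A)^{4/3}$ for every set $A$. If $|F(x)|>4t$, then one of $|F(y)|,|F(z)|,|F(z')|,|D_F|$ exceeds $t$. Thus
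$$\phi(4t)\le3\phi(t)^{4/3}+\PP(|D_F|>t)\le\tfrac1{64}\phi(t)+\PP(|D_F|>t)$$
for $t\ge t_0=192^{3/p}$. Let
$$\Phi(\lambda)=\E(|F|^p-\lambda^p)_+=\int_\lambda^\infty pt^{p-1}\phi(t)\,dt.$$
Integration gives $\Phi(4\lambda)\le\Phi(\lambda)/16+4\delta$ for $\lambda\ge t_0$. Hence $\Phi(\lambda)\le16^{-k}+5\delta$ when $\lambda=4^kt_0$.

For this $\lambda$, the odd function $G=F1_{\{|F|\le2\lambda\}}$ satisfies
$$\eta:=\E|F-G|^p\le C(16^{-k}+\delta),\qquad \E D_G^2\le(8\lambda)^{2-p}(\delta+4\eta).$$
The operator $G\mapsto\E(D_G\,|\,x)$ multiplies the Walsh functions of degree $d\ge 1$ by $1-2^{1-d}$, which is at least $3/4$ for $d\ge3$. So the linear part $G_1$ of $G$ satisfies $\E|G-G_1|^2\le2\E D_G^2$, and
$$1\le\E|F-G_1|^p\le\eta+\big(2(8\lambda)^{2-p}(\delta+4\eta)\big)^{p/2}.$$
Since $\lambda^{2-p}16^{-k}\to0$, we can fix $k$, depending only on $p$, so that the right side is at most $\frac12+C(\delta+\delta^{p/2})$. This bounds $\delta$ from below.
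\end{proof}

\subsection{Random partitions}
Let $I$ be a finite set. A \emph{random $n$-partition} of $I$ is obtained by giving its points independent uniform labels in $\{1,\dots,n\}$. For $z\in\R^I$ put
$$K_n(z)=\min_{A\subset I}\Big(\sum_{i\in A}|z_i|^p+n^{1-p/2}\|z1_{I\setminus A}\|_2^p\Big).$$
By H\"older's inequality, every partition $\cE$ of $I$ into at most $n$ sets satisfies
\begin{equation}\label{Kupper}\sum_{E\in\cE}\|z1_E\|_2^p\le K_n(z).\end{equation}
Random partitions satisfy a strong converse.

\begin{lemma}\label{random}
Let $\cJ$ be a random $n$-partition of $I$ and $z\in\R^I$. Let $y$ be a random vector, possibly depending on $\cJ$, with $\PP(|y_i|\ge|z_i|)\ge1/4$ for every $i$. Then
$$K_n(z)\le C\,\E\sum_{J\in\cJ}\|y1_J\|_2^p.$$
\end{lemma}
\begin{proof}
We may assume that no $z_i$ vanishes. Let $J(i)$ be the set of $\cJ$ containing $i$, and let $G=\{i:|y_i|\ge|z_i|\}$. Then
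$$\Sigma:=\sum_J\|y1_J\|_2^p\ge\sum_J\|z1_{J\cap G}\|_2^p\ge\sum_{i\in G}z_i^2\,\|z1_{J(i)}\|_2^{p-2}.$$
If $|I|\le n/20$, then $J(i)=\{i\}$ with probability at least $19/20$. Hence $\E\Sigma\ge\frac15\sum|z_i|^p\ge\frac15K_n(z)$.

Otherwise choose $\tau>0$ with $\sum\min(z_i^2,\tau^2)=n\tau^2/20$. By Markov's inequality, with probability at least $19/20$ the sum of $\min(z_j^2,\tau^2)$ over $j\in J(i)\setminus\{i\}$ is less than $\tau^2$. In that event $\|z1_{J(i)}\|_2^2\le z_i^2+\tau^2$. Therefore
$$10\,\E\Sigma\ge2\sum_iz_i^2(z_i^2+\tau^2)^{p/2-1}\ge\sum_{|z_i|>\tau}|z_i|^p+\tau^{p-2}\sum_{|z_i|\le\tau}z_i^2\ge\frac{n\tau^p}{20}.$$
Finally, the choice $A=\{i:|z_i|>\tau\}$ gives $K_n(z)\le\sum_{|z_i|>\tau}|z_i|^p+n\tau^p$.
\end{proof}

\subsection{Kernels and medians}
Now let $I$ be a set of dyadic intervals of length $2^{-N}$. We identify its subsets with their unions and $\R^I$ with a subspace of $\D_N$. The letter $\eps$ denotes a uniform random element of $\{\pm1\}^I$.

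A \emph{kernel} is a function $x(s,i)$ on $[0,1]\times I$ with $x(\cdot,i)\in L_p$ for each $i$. It defines the linear map $\langle x,f\rangle=\sum_if_i\,x(\cdot,i)$. For a partition $\cE$ of $I$ put
$$V(x)=\int_0^1\|x(s,\cdot)\|_2^p\,ds,\qquad V_\cE(x)=\sum_{E\in\cE}V(x1_E).$$
Both functionals are subadditive, and Khintchine's inequality gives
$$C^{-1}V(x)\le\E[\langle x,\eps\rangle]\le V(x).$$

\begin{lemma}\label{median}
There is a linear map $L:\R^I\to L_p$ such that $B=\Omega-L$ satisfies
$$\sum_{E\in\cE}\E[B(\eps1_E)]\le C(k+1)^2\mu(I)$$
for every $k\ge0$ and every family $\cE$ of at most $2^k$ disjoint subsets of $I$.
\end{lemma}

The use of medians below is modelled on plurality decoding in agreement tests; see \cite{dfh}.

\begin{proof}
Adding one set to $\cE$, we see that it suffices to treat partitions.

\medskip
\textbf{Step 1. Local kernels.} For $A\subset I$ and almost every $s$, apply Lemma \ref{cube} to $F_s(x)=\Omega(x1_A)(s)$, choosing the best approximation as a Borel function of $F_s$. Quasi-linearity gives $\int\E|D_{F_s}|^pds\le4\mu(A)$. We obtain a kernel $r_A$, supported on $[0,1]\times A$, with
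\begin{equation}\label{rA}\E[\Omega(\eps1_A)-\langle r_A,\eps\rangle]\le C\mu(A).\end{equation}
For a partition $\cE$ write $r^\cE=\sum_{E\in\cE}r_E$. If $\cE$ partitions $A$ into at most $2^k$ sets, then \eqref{tree} and \eqref{rA} give $V(r_A-r^\cE)\le C(k+1)\mu(A)$.

Let $\cE,\cJ$ be partitions of $I$ into at most $2^k$ sets, and let $\cE\vee\cJ$ be their common refinement. Applying the last estimate inside each set, we get
\begin{equation}\label{split}
r^\cE-r^\cJ=y'+y'',\qquad V_\cE(y')+V_\cJ(y'')\le C(k+1)\mu(I),
\end{equation}
where $y'=r^\cE-r^{\cE\vee\cJ}$ and $y''=r^{\cE\vee\cJ}-r^\cJ$.

\medskip
\textbf{Step 2. One kernel for each $k$.} Let $\cJ$ be a random $2^k$-partition and let $m_k(s,i)$ be the lower median of $r^\cJ(s,i)$. We claim that every partition $\cE$ of $I$ into at most $2^k$ sets satisfies
\begin{equation}\label{mk}V_\cE(r^\cE-m_k)\le C(k+1)\mu(I).\end{equation}
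Put $z=\frac12|r^\cE-m_k|$. At each point $(s,i)$ we have $|r^\cE-r^\cJ|\ge2z$ with probability at least $1/2$. So one of the events $|y'|\ge z$ and $|y''|\ge z$ has probability at least $1/4$. Split $z=z'+z''$ accordingly.

Then $(z')^p\le4\E|y'|^p$ pointwise, and the triangle inequality in $\ell_{2/p}$ gives $V_\cE(z')\le4\E V_\cE(y')$. By \eqref{Kupper} and Lemma \ref{random}, applied for each $s$,
$$V_\cE(z'')\le\int K_{2^k}(z''(s,\cdot))\,ds\le C\,\E V_\cJ(y'').$$
Now \eqref{mk} follows from \eqref{split}.

\medskip
\textbf{Step 3. One kernel for all $k$.} Apply \eqref{mk}, for both $k$ and $k+1$, to a random $2^k$-partition $\cJ$. This gives $\E V_\cJ(m_k-m_{k+1})\le C(k+1)\mu(I)$. By Lemma \ref{random} with $y=z$ we can write $m_k-m_{k+1}=a_k+b_k$, where
$$\int\sum_i|a_k(s,i)|^pds+2^{k(1-p/2)}V(b_k)\le C(k+1)\mu(I).$$
The series $\sum b_k$ therefore converges. Put $m=m_0-\sum_{k\ge0}b_k$, so that
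$$m-m_k=\sum_{j<k}a_j-\sum_{j\ge k}b_j.$$
If $\cE$ has at most $2^k$ sets, then $V_\cE(a_j)\le\int\sum_i|a_j|^p$ and $V_\cE(b_j)\le2^{k(1-p/2)}V(b_j)$. Summing and using \eqref{mk}, we find $V_\cE(r^\cE-m)\le C(k+1)^2\mu(I)$. In view of \eqref{rA}, the map $L=\langle m,\cdot\rangle$ is as required.
\end{proof}

The random signs can be removed because $p<1$. The geometric series that does this is the one behind Kalton's theorem in \cite{k78}.

\begin{lemma}\label{nosigns}
The map $B$ of Lemma \ref{median} satisfies $\sum_{E\in\cE}[B1_E]\le C(k+1)^2\mu(I)$ for every family $\cE$ of at most $2^k$ disjoint subsets of $I$.
\end{lemma}
\begin{proof}
Let $\eps^1,\eps^2,\dots$ be independent copies of $\eps$. For $E\in\cE$ put $E_0=E$ and $E_{j+1}=E_j\cap\{\eps^{j+1}=1\}$. Almost surely $E_j$ is eventually empty, and $2\cdot1_{E_{j+1}}=1_{E_j}+\eps^{j+1}1_{E_j}$. Consequently
\begin{align*}
[B1_E]&\le\sum_{j\ge0}2^{jp}\,[B1_{E_j}-2B1_{E_{j+1}}]\\
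&\le\sum_{j\ge0}2^{jp}\big([B(\eps^{j+1}1_{E_j})]+2\mu(E_j)\big).
\end{align*}
The signs $\eps^1,\dots,\eps^j$ cut $E$ into $2^j$ sets, each distributed as $E_j$ and independent of $\eps^{j+1}$. Apply Lemma \ref{median} to the $2^{k+j}$ or fewer sets obtained from $\cE$ in this way. It gives
$$\sum_{E\in\cE}\E[B(\eps^{j+1}1_{E_j})]\le C2^{-j}(k+j+1)^2\mu(I).$$
Also $\E\mu(E_j)=2^{-j}\mu(E)$. To conclude, note that $\sum_j2^{j(p-1)}(k+j+1)^2\le C(k+1)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
We use an exhaustion argument in the manner of Nikishin. Fix $p/q<\beta<1$. Given $I$ and $B$ as above, call $E\subset I$ \emph{bad} if $[B1_E]>\Lambda\mu(E)^\beta\mu(I)^{1-\beta}$. Take a maximal disjoint family of bad sets, and let $n_k$ count those with $2^{-k-1}<\mu(E)/\mu(I)\le2^{-k}$. Then $n_k\le2^{k+1}$, so Lemma \ref{nosigns} gives $n_k\Lambda2^{-(k+1)\beta}\le C(k+2)^2$. Hence $\sum n_k2^{-k}\le1/2$ for a suitable $\Lambda=\Lambda(p,q)$. Thus $I$ has a subset of at least half its measure which contains no bad set.

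Start with all dyadic intervals of length $2^{-N}$, remove such a subset, and repeat on the remainder with a new linear map. We obtain a finite partition $I_1,I_2,\dots$ with $\mu(I_j)\le2^{1-j}$, and linear maps $M_j$ such that
$$[\Omega1_E-M_j1_E]\le\Lambda\mu(E)^\beta2^{(1-j)(1-\beta)}\qquad(E\subset I_j).$$
Put $L_Nf=\sum_jM_j(f1_{I_j})$ and $B_N=\Omega-L_N$. For any union $E$ of our intervals we have $\mu(E\cap I_j)\le\mu(E)^\beta2^{(1-j)(1-\beta)}$. So \eqref{chain} gives $[B_N1_E]\le C\mu(E)^\beta$.

Let $f\in\D_N$ with $f\geq 0$ and $\|f\|_q\le1$. Its binary expansion is $f=\sum_{k\in\mathbb Z}2^k1_{E_k}$, with $\mu(E_k)\le\min(1,2^{-kq})$. Order the indices as $0,1,-1,2,\dots$. By \eqref{chain}, each partial sum $g$ satisfies
$$[B_Ng]\le\sum_k2^{kp}\big(C\mu(E_k)^\beta+(2|k|+1)\mu(E_k)\big)\le C,$$
because $\beta q>p$. Again by \eqref{chain}, $B_N$ is bounded on the finite dimensional space $\D_N$, so $B_N(f-g)\to0$ as $g\to f$. Hence $[B_Nf]\le C$. For general $f$, use its positive and negative parts.
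\end{proof}

\section{The lifting theorem}

There is no weak compactness in $L_p$ with which to pass to a limit of the maps $L_N$. We use medians once more.

\begin{theorem}\label{Lq}
The inclusion $L_q\to L_p$ lifts to $L_p\oplus_\Omega L_p$.
\end{theorem}
\begin{proof}
Identify the algebraic dual $\D'$ of $\D$ with $\R^\N$ through the Haar basis. Extend $L_N$ by zero on the Haar functions outside $\D_N$, and regard it as a measurable map $[0,1]\to\D'$. For each Haar function $h$ the sequence $(L_Nh)$ is bounded in $L_p$, so the laws of these maps are tight.

By the compactness and lower semicontinuity theorems for Young measures \cite{val}, there are a subsequence and a measurable family $(\nu_s)$ of probabilities on $\D'$ such that
$$\iint\Psi(s,\omega)\,d\nu_s(\omega)\,ds\le\liminf\int\Psi(s,L_N(s))\,ds$$
whenever $\Psi\ge0$ is measurable in $s$ and continuous in $\omega$. In particular,
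\begin{equation}\label{young}\iint|\Omega f(s)-\omega(f)|^p\,d\nu_s(\omega)\,ds\le C\|f\|_q^p\qquad(f\in\D).\end{equation}
Hence $|(\omega-\omega')(f)|^p$ has integral at most $C\|f\|_q^p$ with respect to $d\nu_s(\omega)\,d\nu_s(\omega')\,ds$.

Apply this to $\sum_J\gamma_Jf1_J$, where $J$ runs over the dyadic intervals of length $2^{-n}$ and the $\gamma_J$ are independent Cauchy variables. We have
$$\E\Big|\sum\gamma_Jc_J\Big|^p=\E|\gamma|^p\Big(\sum|c_J|\Big)^p,\qquad
\E\Big\|\sum\gamma_Jf1_J\Big\|_q^p\le(\E|\gamma|^q)^{p/q}\|f\|_q^p,$$
and these moments are finite since $q<1$. The sums $\sum_J|(\omega-\omega')(f1_J)|$ increase with $n$. By monotone convergence their limit $G_f(\omega,\omega')$ satisfies
\begin{equation}\label{G}\iiint G_f(\omega,\omega')^p\,d\nu_s(\omega)\,d\nu_s(\omega')\,ds\le C\|f\|_q^p.\end{equation}

Define $\omega_s^n\in\D'$ as follows. For $\mu(J)=2^{-n}$, let $\omega^n_s(1_J)$ be the lower median of $\omega(1_J)$ under $\nu_s$; on the Haar functions outside $\D_n$, let $\omega^n_s$ vanish. A median $m$ of a random variable $Y$ satisfies $|m-a|^p\le2\E|Y-a|^p$ for every $a$. So for $f\in\D_n$ and any $\omega$, the reverse Minkowski inequality gives
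\begin{align*}
|\omega_s^n(f)-\omega(f)|&\le\sum_J\Big(2\int|(\omega-\omega')(f1_J)|^pd\nu_s(\omega')\Big)^{1/p}\\
&\le\Big(2\int G_f(\omega,\omega')^pd\nu_s(\omega')\Big)^{1/p}.
\end{align*}
Taking $p$-th powers and integrating in $\omega$, we obtain $|\Omega f(s)-\omega_s^n(f)|\le g_f(s)$, where
$$g_f(s)^p=\int|\Omega f(s)-\omega(f)|^pd\nu_s(\omega)+2\iint G_f^p\,d\nu_s\,d\nu_s.$$
The function $g_f$ does not depend on $n$, and $\|g_f\|_p\le C\|f\|_q$ by \eqref{young} and \eqref{G}.

For almost every $s$ the sequence $(\omega_s^n)_n$ is thus relatively compact in $\R^\N$. Choose a cluster point $\omega_s$ measurably, for instance the lexicographically largest one, and set $Lf(s)=\omega_s(f)$. Then $L$ is linear on $\D$ and $|\Omega f-Lf|\le g_f$. Hence $f\mapsto(Lf,f)$ is bounded from $(\D,\|\cdot\|_q)$ into $L_p\oplus_\Omega L_p$. Its continuous extension to $L_q$ is the lifting.
\end{proof}

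\begin{proof}[Proof of Theorem \ref{lift}]
Let $\Omega$ define \eqref{seq}, let $T$ be the operator, and fix $p<q<r$. By the Nikishin-Maurey theorem, $T=M_u\circ\iota\circ T'$. Here $T'$ takes values in $L_q(u^pd\mu)$, $\iota$ is the inclusion into $L_p(u^pd\mu)$, and multiplication $M_u$ by $u$ is an isometry onto $L_p$. The probability $u^pd\mu$ is isomorphic to Lebesgue measure. So Theorem \ref{Lq}, applied to a multiple of $\Omega M_u$, shows that $\Omega M_u\iota$ is trivial. Hence $\Omega T$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sub}]
Clearly (i) implies (ii). If (ii) or (iii) holds, Lemmas \ref{KP} and \ref{dich} show that $E$ is isomorphic to an $r$-Banach space with $r>p$. This gives (iii), and it gives (i) by Theorem \ref{lift}.
\end{proof}

In particular, for $p<1$ every quasi-linear map $L_p\to L_p$ is trivial on the span of the Rademacher functions. This proves the negative half of Theorem \ref{main}.

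\section{A centralizer built from Tsirelson's space}

From now on $1\le p\le2$. Let $X$ be the complex space $L_p(\ell_2)$. Its elements are sequences $x=(x_n)$ of functions, with norm $\|x\|=\|Sx\|_p$, where $Sx=(\sum|x_n|^2)^{1/2}$. Let $H$ be the subspace defined by $x_n\in\D_n$ for all $n$. For $x\in X$ put
$$\cR x(t,\sigma)=\sum_n\sigma_nx_n(t),\qquad(t,\sigma)\in[0,1]\times\{\pm1\}^\N.$$
Then $\cR$ is a contraction into a space isomorphic to $L_p$, over either field. We shall use H\"older's inequality in the form
\begin{equation}\label{holder}\|f\|_p^2\le\|g\|_p^{2-p}\int f^2g^{p-2}\qquad(f,g\ge0,\ f=0\text{ on }\{g=0\}).\end{equation}

Tsirelson's space $T$ \cite{fj} is reflexive, has a $1$-unconditional basis, and its norm satisfies
$$\|\xi\|_T=\max\Big(\|\xi\|_\infty,\ \tfrac12\sup\sum_{r=1}^d\|E_r\xi\|_T\Big).$$
The supremum is over all $d$ and all intervals $d\le E_1<\dots<E_d$, and $E\xi$ denotes the restriction of $\xi$ to $E$. By Lozanovskii's theorem \cite{loz}, every probability on $\N$ is a product $\xi\xi^*$ of nonnegative norm one vectors of $T$ and $T^*$ having the same support. Fix one such factorization for each probability.

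For $x\ne0$, let $\mu_x$ be the measure on $[0,1]\times\N$ with density $|x_n(t)|^2Sx(t)^{p-2}$. Its total mass is $\|x\|^p$. Let $\xi_x\in T$ be the first factor of the normalized marginal of $\mu_x$ on $\N$. Then
\begin{equation}\label{loz}\int\frac{\eta}{\xi_x}\,d\mu_x\le\|\eta\|_T\,\|x\|^p\qquad(0\le\eta\in T).\end{equation}
For $0<\alpha<1$ define $W_\alpha0=0$ and
$$W_\alpha x=x\,\xi_x^{i\alpha}=\big(\xi_x(n)^{i\alpha}x_n\big)_n.$$
This map is homogeneous and $\|W_\alpha x\|=\|x\|$.

Centralizers coming from Lozanovskii factorizations are due to Kalton \cite{k92}, as is the use of imaginary powers \cite{k95}. The factorization is also the main tool in \cite{os}, and Tsirelson's space was used to twist Hilbert space in \cite{suaT}. What we need here is the following uniform estimate.

\begin{proposition}\label{W}
One has $Q(W_\alpha)\le5\alpha$. Moreover, there are absolute constants $c,\alpha_0>0$ such that $d_Y(\cR W_\alpha)\ge c$ for all $\alpha\le\alpha_0$ and all infinite dimensional closed real subspaces $Y$ of $H$.
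\end{proposition}

We first record a version of the standard repeated averages estimate in $T$.

\begin{lemma}\label{tsi}
Let $I_1<I_2<\cdots$ be nonempty finite intervals of $\N$, and let $m\ge0$ and $N,M\ge1$ be integers. There are finite sets of indices $F_1<\dots<F_K$ with the following properties, where $N_k=|F_k|$ and $G_k$ is the smallest interval containing $\bigcup_{j\in F_k}I_j$:
\begin{itemize}
\item[(a)] $\sum_k1/N_k=1/N$ and $\min G_k\ge\max(M,N_k)$.
\item[(b)] $\sum_k\|G_k\xi\|_T\le4^m\|\xi\|_T$ for all $\xi\in T$.
\item[(c)] $\|\sum_k\eta_k/N_k\|_T\le(3/4)^m/N$ whenever each $\eta_k\in B_T$ is supported in $G_k$.
\end{itemize}
\end{lemma}
\begin{proof}
For $m=0$ take a single set of $N$ large indices. For the inductive step form four successive groups. The $i$-th group consists of $n_i$ successive systems of level $m-1$ with parameter $4n_iN$, all placed beyond $\max(M,4,n_i)$. Here $n_1=1$, and $n_i$ is three times the largest integer covered by the preceding groups.

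Property (a) is clear. For (b), use the formula for the norm once for the four groups and once inside each group.

For (c), let $\kappa=(3/4)^{m-1}/N$. The vector in question is $y=y_1+\dots+y_4$, where $y_i$ is a sum of $n_i$ successive vectors of norm at most $\kappa/(4n_i)$. So $\|y_i\|_T\le\kappa/4$ and $\|y\|_\infty\le\kappa/4$. Let $d\le E_1<\dots<E_d$ be intervals, and let $i_0$ be the first group that covers an integer $\ge d$. Earlier groups miss all the $E_r$, and $\frac12\sum_r\|E_ry_{i_0}\|_T\le\kappa/4$. For $i>i_0$ we have $n_i\ge3d$, and at most $n_i+d$ pairs formed by an $E_r$ and a summand of $y_i$ can meet. Hence
$$\tfrac12\sum_r\|E_ry_i\|_T\le\frac{(n_i+d)\kappa}{8n_i}\le\frac\kappa6.$$
In total, $\|y\|_T\le\kappa/4+3\kappa/6=3\kappa/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{W}]
Let $y\neq0$ and $|y_n|\le|x_n|$ for all $n$, and put $\lambda=|\log(\xi_x/\xi_y)|$ on the support of $\xi_y$. The measure with density $|y_n|^2(Sx)^{p-2}$ is dominated by both $\mu_x$ and $\mu_y$. Since $\lambda^2\le\xi_x/\xi_y+\xi_y/\xi_x$, \eqref{loz} gives $\int S(\lambda y)^2(Sx)^{p-2}\le2\|x\|^p$. Thus, by \eqref{holder},
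$$\|W_\alpha y-y\,\xi_x^{i\alpha}\|\le\alpha\|\lambda y\|\le\sqrt2\,\alpha\|x\|.$$
Apply this to $a$, $b$ and $a+b$, with $x=(|a_n|+|b_n|)_n$. It gives $Q(W_\alpha)\le3\sqrt2\,\alpha\le5\alpha$. In particular,
\begin{equation}\label{lip}\|W_\alpha x'-W_\alpha x\|\le(1+5\alpha)\|x'-x\|+5\alpha\|x\|.\end{equation}
The lower estimate takes four steps.

\medskip
\textbf{Step 1. Reduction to blocks.} As a real space, $X$ embeds isometrically in $L_1$. By Aldous' theorem \cite{ald}, in the almost isometric form of \cite{km}, $Y$ contains almost isometric copies of $\ell_q$ for some $1\le q\le2$. Each coordinate of $H$ is finite dimensional. A gliding hump therefore gives vectors $u_j\in H$, with nonzero coordinates in successive finite intervals $I_j$, such that
$$\tfrac12\|a\|_q\le\Big\|\sum a_ju_j\Big\|\le2\|a\|_q$$
for real $a$, together with a linear map $A$ from their real span $U$ into $Y$ with $\|Ax-x\|\le\alpha\|x\|$. By \eqref{lip}, $d_U(\cR W_\alpha)\le2d_Y(\cR W_\alpha)+20\alpha$.

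So let $L$ be linear with $\|\cR W_\alpha x-Lx\|\le\eta\|x\|$ on $U$. It suffices to bound $\eta$ below by an absolute constant when $\alpha$ is small.

\medskip
\textbf{Step 2. Rows and transversals.} We compare two kinds of vectors, in the spirit of Kwapie\'n and Sch\"utt \cite{ks}. Apply Lemma \ref{tsi} with $m=\lfloor1/\alpha\rfloor$ and $N=M=1$. Put $e_j=N_k^{-1/q}u_j$ for $j\in F_k$, and choose $\pi(k)\in F_k$ uniformly and independently for each $k$. The \emph{rows} and the \emph{transversals} are
$$v_k=\sum_{j\in F_k}e_j,\qquad w_\pi=\sum_ke_{\pi(k)}.$$
Their norms lie in $[\frac12,2]$. By (a), $\sum_{j\in F_k}\|I_j\xi_{v_k}\|_T\le2$. Hence at least half of the $j\in F_k$ are \emph{good}, meaning that $\|I_j\xi_{v_k}\|_T\le4/N_k$.

Define a measure $\nu_\pi$ on $[0,1]\times\N$ as follows. If $j=\pi(k)$ is good, its density on $[0,1]\times I_j$ is
$$|e_{j,n}(t)|^2\,\big(Sv_k(t)+Sw_\pi(t)\big)^{p-2}.$$
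Elsewhere the density is zero. Then $\nu_\pi\le\mu_{w_\pi}$, and $\nu_\pi\le\mu_{v_k}$ on $[0,1]\times I_{\pi(k)}$.

We estimate its mass. Fix $k$ and the values $\pi(l)$, $l\ne k$. The function $g=2Sv_k+S(w_\pi-e_{\pi(k)})$ does not depend on $\pi(k)$, dominates $Sv_k+Sw_\pi$, and has $\|g\|_p\le6$. The sum $v_k'$ of the good terms of $v_k$ has norm at least $1/4$. By \eqref{holder}, the average over $\pi(k)$ of the mass of $[0,1]\times I_{\pi(k)}$ is at least
$$\frac1{N_k}\int(Sv_k')^2g^{p-2}\ge\frac1{96N_k}.$$
Since $\sum1/N_k=1$, the expected total mass of $\nu_\pi$ is at least $1/96$.

\medskip
\textbf{Step 3. The phases differ.} On $I_{\pi(k)}$ put $\rho=\xi_{w_\pi}/\xi_{v_k}$, which is defined $\nu_\pi$-almost everywhere. By \eqref{loz}, (b) and (c),
\begin{align*}
\int\rho\,d\nu_\pi&\le\sum_k\|G_k\xi_{w_\pi}\|_T\|v_k\|^p\le4\cdot4^m,\\
\int\rho^{-1}d\nu_\pi&\le\Big\|\sum_{k:\ \pi(k)\text{ good}}I_{\pi(k)}\xi_{v_k}\Big\|_T\|w_\pi\|^p\le16\,(3/4)^m.
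\end{align*}
So $(4/3)^m/4000\le\rho\le4000\cdot4^m$ outside a set of $\nu_\pi$-measure at most $1/200$. For small $\alpha$ these bounds imply $\frac14\le\alpha\log\rho\le\frac32$, hence $|\rho^{i\alpha}-1|\ge\frac15$. Therefore
\begin{equation}\label{lower}\E_\pi\int|\rho^{i\alpha}-1|^2d\nu_\pi\ge\frac1{5000}.\end{equation}

\medskip
\textbf{Step 4. The map $L$ forces them to agree.} Let $x$ be a row or a transversal. For each term $e_j$ of $x$ define functions of $(t,\sigma)$ by
$$z_j^x=\cR(e_j\xi_x^{i\alpha})-Le_j,\qquad\zeta_j^x=\min(|z_j^x|,Se_j).$$
Changing the signs of the terms of $x$ does not change $\xi_x$ or $\|x\|$. So $\|\sum\pm z_j^x\|_p\le2\eta$ for all signs, and Khintchine's inequality gives $\iint(\sum_j|z_j^x|^2)^{p/2}\le C\eta^p$. Moreover, $\sum_j(\zeta^x_j)^2$ is at most both $\sum_j|z_j^x|^2$ and $(Sx)^2$, hence at most $(\sum_j|z_j^x|^2)^{p/2}(Sx)^{2-p}$. It follows that
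\begin{equation}\label{zeta}\sum_j\iint(\zeta_j^x)^2(Sx)^{p-2}\,d\sigma\,dt\le C\eta^p.\end{equation}

For $j=\pi(k)$ let $b_k=e_j(\xi_{w_\pi}^{i\alpha}-\xi_{v_k}^{i\alpha})$. Then $\cR b_k=z_j^{w_\pi}-z_j^{v_k}$ and $Sb_k\le2Se_j$. By the Paley-Zygmund inequality, for each $t$ we have $|\cR b_k|\ge\frac12Sb_k$ on a set of $\sigma$ of probability at least $3/16$. On that set one of $\zeta_j^{w_\pi}$, $\zeta_j^{v_k}$ is at least $\frac14Sb_k$. Consequently
\begin{align*}
\int|\rho^{i\alpha}-1|^2d\nu_\pi&\le\sum_k\int(Sb_k)^2(Sv_k+Sw_\pi)^{p-2}\\
&\le C\sum_k\iint\Big((\zeta_{\pi(k)}^{w_\pi})^2(Sw_\pi)^{p-2}+(\zeta_{\pi(k)}^{v_k})^2(Sv_k)^{p-2}\Big).
\end{align*}
By \eqref{zeta}, the first terms add up to at most $C\eta^p$. The second terms have expected sum at most $C\eta^p\sum_k1/N_k=C\eta^p$. Comparison with \eqref{lower} bounds $\eta$ from below.
\end{proof}

\section{Singular maps on $L_1$}

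Bounded maps can be assembled into a singular one by the following device.

\begin{lemma}\label{glue}
Let $\Omega_j:L_p\to L_p$, $j\ge0$, be quasi-linear with $Q(\Omega_j)\le4^{-j}$. Suppose that $\sup_j2^jd_E(\Omega_j)=\infty$ for every infinite dimensional closed subspace $E$. Then there is a singular quasi-linear map $L_p\to L_p$.
\end{lemma}
\begin{proof}
Fix a Hamel basis of $L_p$, and let $\Lambda_j$ be the linear map that agrees with $\Omega_j$ on it. By \eqref{chain}, $\|\Omega_jf-\Lambda_jf\|\le C_f4^{-j}$ for each $f$. So
$$\Omega f=\big(2^j(\Omega_jf-\Lambda_jf)\big)_{j\ge0}$$
defines a quasi-linear map into $\ell_p(L_p)\simeq L_p$. Projecting onto the $j$-th coordinate shows that $d_E(\Omega)\ge2^jd_E(\Omega_j)$.
\end{proof}

Let $\E_n$ be the conditional expectation onto $\D_n$, and put
$$Pf=(\E_1f,\ \E_2f-\E_1f,\ \E_3f-\E_2f,\dots).$$
We use the martingale square function inequalities \cite{bur}. For $1<p\le2$ they say that $P$ embeds $L_p$ into $H$. Then Proposition \ref{W} and Lemma \ref{glue}, applied to the maps $\cR W_\alpha P$ with $\alpha\to0$ fast enough, give a singular map on $L_p$.

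From now on $p=1$. The operator $P$ is no longer bounded, and one only has
\begin{equation}\label{davis}
c_0\|f\|_1\le\|Pf\|\le C\Big(1+\int|f|\log(e+|f|)\Big).
\end{equation}
We therefore precede $P$ by a very slow truncation. For $0<\delta<1$ and $t\ge0$ put
$$\ell(t)=\log\log(e+t),\qquad\theta(t)=(1-\delta\ell(t))_+,\qquad M_\delta=\exp\exp(1/\delta).$$
Define $\chi0=0$ and $\chi f=f\,\theta(|f|/\|f\|_1)$. The map $\chi$ is homogeneous, and $|\chi f|\le M_\delta\|f\|_1$. Hence $\|P\chi f\|\le\|\chi f\|_2\le M_\delta\|f\|_1$.

\begin{lemma}\label{trunc}
The map $P\chi:L_1\to H$ satisfies $Q(P\chi)\le C\delta$, with $C$ absolute. If $E$ and $u$ are as in Lemma \ref{dich}(b), then
$$\|P\chi f-P(\theta(u)f)\|\le C_E'\,\delta\|f\|_1\qquad(f\in E),$$
with $C'_E$ independent of $\delta$.
\end{lemma}
\begin{proof}
Let $\psi(t)=t/\log(e+t)$, so that $\psi(t)\log(e+\psi(t))\le t$. Since $\ell'(t)=1/((e+t)\log(e+t))$, for $0\le s\le\min(a,b)$ we have
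\begin{equation}\label{loglog}
s\,|\ell(a)-\ell(b)|\le\int_0^{\max(a,b)}\frac{dt}{\log(e+t)}\le C\psi(\max(a,b)).
\end{equation}
Let $\|f\|_1+\|g\|_1=1$ and $h=|f|+|g|$. If $\varphi\ne0$ is one of $f$, $g$, $f+g$, then \eqref{loglog} with $s=|\varphi|$ gives
$$|\chi\varphi-\theta(h)\varphi|\le C\delta\,\psi(w),\qquad w=\max(h,|\varphi|/\|\varphi\|_1).$$
As $\|w\|_1\le2$, applying \eqref{davis} to $(\chi\varphi-\theta(h)\varphi)/(C\delta)$ yields $\|P(\chi\varphi-\theta(h)\varphi)\|\le C\delta$. The map $\varphi\mapsto\theta(h)\varphi$ is linear, so the first assertion follows.

Now let $f\in E$ with $\|f\|_1=1$. Then $|\chi f-\theta(u)f|\le\delta v$, where $v=|f|\,|\ell(|f|)-\ell(u)|$. By \eqref{davis} it suffices to bound $\int v\log(e+v)$ in terms of $E$.

Where $|f|\le u$, \eqref{loglog} gives $v\le C\psi(u)$, so $v\log(e+v)\le Cu$. Where $g=|f|/u>1$, we have
$$v\le\frac{ug\log g}{\log(e+u)}\le ug^2,\qquad\log(e+v)\le\log(e+u)+2\log g.$$
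There $v\log(e+v)\le ug\log g\,(1+2\log g)\le C_q\,ug^q$. Finally, $\int ug^q\le C_E$.
\end{proof}

\begin{theorem}\label{L1}
There is a singular quasi-linear map $L_1\to L_1$.
\end{theorem}
\begin{proof}
Put $\alpha=\delta/M_\delta$ and $\Gamma_\delta=\cR W_\alpha P\chi$. Write
$$P\chi(f+g)=P\chi f+P\chi g+e,\qquad\|e\|\le C\delta(\|f\|_1+\|g\|_1).$$
Since $W_\alpha$ preserves norms and $Q(W_\alpha)\le5\alpha$, we get $Q(\Gamma_\delta)\le C(\delta+\alpha M_\delta)\le C\delta$.

Let $E$ be an infinite dimensional closed subspace satisfying Lemma \ref{dich}(b), and define the linear map $A_\delta f=P(\theta(u)f)$ on $E$. By Lemma \ref{trunc} it is bounded into $H$. H\"older's inequality gives, for $f\in E$,
$$\|(1-\theta(u))f\|_1\le C_E^{1/q}\Big(\int(1-\theta(u))^{q'}u\Big)^{1/q'}\|f\|_1,$$
and the last integral tends to $0$ with $\delta$. So for small $\delta$, \eqref{davis} gives $\|A_\delta f\|\ge\frac{c_0}2\|f\|_1$. Thus $A_\delta(E)$ is an infinite dimensional closed subspace of $H$, and Proposition \ref{W} implies $d_E(\cR W_\alpha A_\delta)\ge cc_0/2$.

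On the other hand, \eqref{lip} and Lemma \ref{trunc} give
$$\|\Gamma_\delta f-\cR W_\alpha A_\delta f\|\le(6C_E'+5)\,\delta\|f\|_1\qquad(f\in E).$$
We conclude that
$$\liminf_{\delta\to0}d_E(\Gamma_\delta)\ge cc_0/2>0.$$

Now let $\Omega_0$ be a small nonzero multiple of $\mathscr K$, and let $\Omega_j=\Gamma_{\delta_j}$ for $j\ge1$, with $\delta_j\to0$ so fast that $Q(\Omega_j)\le4^{-j}$. Let $E$ be any infinite dimensional closed subspace of $L_1$. If it contains a normalized sequence tending to $0$ in measure, then $d_E(\Omega_0)=\infty$ by Lemma \ref{KP}. Otherwise Lemma \ref{dich}(b) applies, and $2^jd_E(\Omega_j)\to\infty$. Lemma \ref{glue} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $p<1$ was settled at the end of Section 4, and $p=1$ is Theorem \ref{L1}. The case $1<p\le2$ was treated after Lemma \ref{glue}, and $p>2$ is \cite[Theorem 2(c)]{ccs}.
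\end{proof}

Theorem \ref{lift} is sharp in two respects. It fails for $r=p$, since $\mathscr K$ is not trivial. It also has no analogue at $p=1$: by Theorem \ref{L1}, there is a twisted sum of $L_1$ with itself to which not even the inclusion $L_2\to L_1$ lifts.

\end{document}
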